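\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assump}{Assumption}
\newenvironment{myassump}[2][]
  {\renewcommand\theassump{#2}\begin{assump}[#1]}{\end{assump}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\ve}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Identification from a single finite market]{Identification of hedonic preferences and technology from a single finite market}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a hedonic market with a continuum of agents, prices and traded qualities do not reveal the slope of marginal willingness to pay. Existing results recover it by fixing the distribution of unobserved tastes, by restricting how covariates enter utility, or by comparing markets. This paper shows that the difficulty belongs to the continuum limit. In one market with $n$ independently drawn consumers and producers, linear programs applied to transaction prices recover the gradient and the Hessian of utility, at the chosen quality, for all but a vanishing fraction of consumers. The same holds for producers' costs. The rate is polynomial in $n$. Utility and cost are unknown and nonseparable, the type distributions are unknown, no covariates or instruments are needed, and any equilibrium may be selected. When utility is linear in unobserved tastes, the utility function and the taste distribution are recovered jointly. For that specification, with a fixed stock of goods and at least five attributes, the Hessian remains consistently estimable when prices are observed with errors of constant variance.
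\end{abstract}

\maketitle

{\footnotesize
\noindent\textbf{Keywords}: Hedonic equilibrium, single market identification, multidimensional unobserved heterogeneity, revealed preference, random matching, optimal transport.

\noindent\textbf{JEL subject classification}: C14, C61, C78, D12.
}

\section*{Introduction}

\citet{Rosen} proposed to learn preferences for the attributes of a differentiated good in two stages. The first stage differentiates the price schedule and gives each consumer's marginal willingness to pay at the quality she buys. The second asks how her marginal willingness to pay would change at other qualities. The value of any non-marginal change depends on this slope. Since \citet{BR} and \citet{Epple}, it has been understood that one market does not reveal it. Buyers of different qualities have different tastes, so the curvature of the price schedule mixes the curvature of utility with the dispersion of tastes.

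Single market results therefore add information. \citet{EHN} assume that marginal utility is additive in an observed shifter and an independent unobserved taste. \citet{HMN} allow nonadditive tastes for a scalar attribute under other restrictions on utility. \citet{CGHP} treat many attributes. They write utility as $\bar U(x,z)+\zeta(x,\ve,z)$, and use optimal transport to identify $\nabla_z\bar U$ when both the function $\zeta$ and the distribution of the unobserved taste $\ve$ are known. Each choice of that distribution gives a different utility function and fits the data equally well. They leave open the joint recovery of utility and the taste distribution, for which they suggest using several markets.

All of this work concerns a continuum of agents, from which the analyst draws a sample. This paper studies a large finite market in which every transaction is observed. Consumers and producers are drawn independently, and prices clear the market among those who were drawn. The equilibrium converges to the continuum equilibrium, but it carries information that the limit has lost. We show that it reveals the slopes sought in Rosen's second stage, for demand and for supply, with no knowledge of $\zeta$ or of the type distributions.

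The reason is as follows. Consumer optimization makes prices at least as convex as utility. In the continuum this inequality is slack, by an amount that reflects the dispersion of tastes. In a finite market, a few consumers will here and there have almost the same tastes. If they buy different goods, the prices of those goods lie almost on one indifference surface, and the inequality binds. The Hessian of utility is thus the largest curvature that can be removed from local prices while leaving them convex. Theorem~\ref{thm:main} makes this precise. The work lies in showing that such coincidences occur nearly everywhere and involve goods in general position, although the goods are determined by an assignment problem that involves the whole market. No regularity theory for optimal transport is used, and no condition is placed on the equilibrium price function.

Neighboring goods are about $n^{-1/d}$ apart when there are $d$ attributes, so this argument reads price differences of order $n^{-2/d}$. One might expect any noise to destroy it. Theorem~\ref{thm:noise} shows otherwise for a market with a fixed stock of goods, such as housing. Chance scarcities of supply can be seen in the attributes alone, and there are of order $n$ of them. Averaging over them reduces noise to order $n^{-1/2}$, which is below $n^{-2/d}$ when $d\ge5$. A larger number of attributes thus helps identification.

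Throughout, identification means consistent estimation from one market as its size grows. The identifying assumptions are smoothness of the primitives, independence of the draws, and frictionless equilibrium. The estimators are built to prove that the information exists. The rate we obtain in Theorem~\ref{thm:main} is slow, and Theorem~\ref{thm:noise} gives none.

\subsubsection*{Closely related work}

The model is the assignment game of \citet{SS} with endogenous qualities, whose continuum version is studied by \citet{Ekeland} and \citet{CMN}. The closest identification result is that of \citet{CGHP}, whose twist condition we keep in a quantitative form. \citet{Nesheim} dispenses with a known taste distribution under additive separability, and \citet{Gunsilius} uses several markets. \citet{BB} apply revealed preference to finitely many products with parametric utility. The constraints of our linear program are inequalities of the type of \citet{Afriat} and \citet{Rochet}. What is new is that they become tight in a random market. \citet{PPT} recover a bilinear surplus from a coupling in which the types on both sides are observed.

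The use of local variation in supply recalls the instruments of \citet{BLP} and \citet{BFM}, and the use of idiosyncratic fluctuations recalls \citet{GK}. Those methods rest on parametric demand models. To our knowledge, it has not been shown before that sampling fluctuations in one market identify preferences nonparametrically. The threshold $d>4$ has an analogue for Gaussian random fields in \citet{Anderes}. For the fine structure of random matchings and their potentials, see \citet{GHO} and \citet{GMS}, whose results we do not need.

Three tools are borrowed. Lemma~\ref{lem:robust} varies one agent at a time, as in the winner gap argument of \citet{BV}. Lemma~\ref{lem:switch} is a switching argument in the manner of \citet{MW}. The last step of the proof of Theorem~\ref{thm:noise} uses a stability estimate of the kind in \citet{Gigli} and \citet{MBNW}.

\subsubsection*{Organization of the paper}

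Section~\ref{sec:model} describes the market and the identification problem. Section~\ref{sec:scalar} explains the mechanism with one attribute. Section~\ref{sec:multi} treats many attributes, and Section~\ref{sec:noise} noisy prices. A discussion follows. Notation and proofs are in the appendix.

\section{Finite hedonic equilibrium and the identification problem}\label{sec:model}

Qualities lie in a convex body $Z\subset\R^d$. There are $n$ consumers and $n$ producers, and each trades one unit. A consumer has type $\tx=(x,\ve)\in X\times E$ and payoff $U(\tx,z)-p(z)$. A producer has type $\ty=(y,\eta)\in Y\times F$ and payoff $p(z)-C(\ty,z)$. The covariates $x$ and $y$ lie in compact convex sets $X\subset\R^{d_x}$ and $Y\subset\R^{d_y}$, and may be absent. The unobserved types $\ve$ and $\eta$ lie in convex bodies $E,F\subset\R^d$. One constant $L\ge1$ collects all bounds, and all these sets lie within distance $L$ of the origin.

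\begin{myassump}{H}[Heterogeneity]\label{ass:H}
The $2n$ types are independent, and identically distributed on each side. The distributions $P_x$ and $P_y$ of the covariates are arbitrary. The conditional densities of $\ve$ given $x$ on $E$, and of $\eta$ given $y$ on $F$, lie between $1/L$ and $L$.
\end{myassump}

\begin{myassump}{R}[Regularity]\label{ass:R}
The functions $U$ and $C$ are three times continuously differentiable, with derivatives of orders one to three bounded by $L$. Joint surplus satisfies $D^2_{zz}(U-C)\le -I/L$. Its maximizer $z^*(\tx,\ty)$ is at distance at least $1/L$ from the boundary of $Z$.
\end{myassump}

\begin{myassump}{S}[Twist]\label{ass:S}
For all values of the arguments,
\begin{align*}
|\nabla_zU(x,\ve,z)-\nabla_zU(x,\bar\ve,z)|&\ge|\ve-\bar\ve|/L,\\
|\nabla_\ve U(x,\ve,z)-\nabla_\ve U(x,\ve,\bar z)|&\ge|z-\bar z|/L,
\end{align*}
and $C$ satisfies the same inequalities with $(y,\eta)$ in place of $(x,\ve)$.
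\end{myassump}

\begin{myassump}{EC}[Equilibrium]\label{ass:EC}
There are a price function $p$ on $Z$, qualities $z_1,\dots,z_n$ and a permutation $\sigma$ such that $z_i$ maximizes both $U(\tx_i,\cdot)-p$ and $p-C(\ty_{\sigma(i)},\cdot)$ on $Z$.
\end{myassump}

Let $S(\tx,\ty)=\max_z\{U(\tx,z)-C(\ty,z)\}$. Call a matching \emph{efficient} if it maximizes the sum of $S$ over pairs. In equilibrium, $\sigma$ is efficient and $z_i=z^*(\tx_i,\ty_{\sigma(i)})$. Conversely, an efficient matching is supported by $p=\max_i\{U(\tx_i,\cdot)-u_i\}$, where the $u_i$ are optimal dual variables of the assignment problem. The efficient matching is almost surely unique (Lemma~\ref{lem:robust}), and we number the producers so that $\sigma$ is the identity. Prices are not unique, and we assume nothing about how they are selected.

The analyst observes $z_i$, $p_i=p(z_i)$ and the covariates of every transaction. She does not know $U$, $C$, the type distributions, or the prices of untraded qualities. The objects of Rosen's two stages are
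\[
q_i=\nabla_zU(\tx_i,z_i)=\nabla_zC(\ty_i,z_i)\qquad\text{and}\qquad H_i=D^2_{zz}U(\tx_i,z_i),
\]
together with $D^2_{zz}C(\ty_i,z_i)$ on the supply side.

With a continuum of agents, the Hessians are not identified under these assumptions. For any $a,b>0$, take $Z=[-1,2]^d$,
\begin{equation}\label{eq:example}
U=z'\ve-\tfrac a2|z|^2,\qquad C=\tfrac b2|z|^2-z'\eta,
\end{equation}
with $\ve$ uniform on $[0,a]^d$ and $\eta$ uniform on $[0,b]^d$. At the price $p\equiv0$, demand $\ve/a$ and supply $\eta/b$ are both uniform on the unit cube. The continuum data are the same for all $(a,b)$. Theorem~\ref{thm:main} will recover $a$ and $b$ from one finite market.

\section{Identification with a scalar attribute}\label{sec:scalar}

This section is heuristic. Let $d=1$, omit covariates, and take three transactions at nearby qualities $z_-<z_0<z_+$. Let $\Delta^2p$ be twice the second divided difference of their prices. The buyer of $z_0$ weakly prefers it to the other two goods, and so does its seller. Up to terms of order $z_+-z_-$,
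\begin{equation}\label{eq:sandwich}
U_{zz}\ \le\ \Delta^2p\ \le\ C_{zz}.
\end{equation}
In a smooth continuum equilibrium, $\Delta^2p$ is close to $p''$, which lies strictly between the bounds.

In a finite market, matching is assortative, and the gaps between consecutive consumer types are independent of the gaps between consecutive producer types. Sometimes three consecutive consumers are much closer together than their three suppliers. They then buy distinct qualities and are almost indifferent among them, so the first inequality in (\ref{eq:sandwich}) is almost an equality. When three suppliers almost coincide, the second is. The smallest and largest local values of $\Delta^2p$ therefore estimate $U_{zz}$ and $C_{zz}$. The analyst need not know where the coincidences are, since (\ref{eq:sandwich}) holds everywhere.

With several attributes there is no assortative order, and the suppliers of a group of consumers depend on the tastes of everyone in the market. The next section replaces the independence of the gaps.

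\section{Identification with multiple attributes}\label{sec:multi}

\subsection{The revealed preference program}

For a bandwidth $h$, let $I_i=\{j:|(x_j,z_j)-(x_i,z_i)|\le h\}$. Define $\hat H_i$ as a symmetric matrix $H$ that, together with vectors $g_j$, $j\in I_i$, solves
\begin{equation}\label{eq:LP}
\begin{gathered}
\max\ \tr H\qquad\text{subject to}\\
p_k-p_j\ \ge\ g_j'(z_k-z_j)+\tfrac12(z_k-z_j)'H(z_k-z_j),\qquad j,k\in I_i.
\end{gathered}
\end{equation}
Set $\hat H_i=0$ if the program is unbounded. The constraints say that $p-\frac12z'Hz$ agrees with a convex function at the qualities in the window. For the first stage, let $\hat q_i$ be a vector $g$ that minimizes
\begin{equation}\label{eq:first}
\max\left\{\frac{|p_k-p_j-g'(z_k-z_j)|}{|z_k-z_j|}:\ j,k\in I_i,\ z_j\ne z_k\right\}.
\end{equation}
Neither estimator requires knowledge of $L$. Below, $M$ denotes a constant that depends only on $L$ and the dimensions.

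\begin{lemma}[Regularity of transactions]\label{lem:reg}
Under Assumptions~\ref{ass:R}, \ref{ass:S} and~\ref{ass:EC}, for all $i$ and $j$,
\begin{gather*}
|p_j-p_i-q_i'(z_j-z_i)|\le M|z_j-z_i|^2,\qquad |q_i-q_j|\le M|z_i-z_j|,\\
|\ve_i-\ve_j|\le M|(x_i,z_i)-(x_j,z_j)|.
\end{gather*}
\end{lemma}

It follows that $H_i-MhI$ is feasible in (\ref{eq:LP}). To bound $\hat H_i$ from the other side, we need nearly binding constraints in enough directions. We use the $K=2d^2$ vectors
\[
\cV=\{\pm e_k\}\cup\{\pm e_k\pm e_l:k<l\},\qquad\text{and write}\quad \cV_0=\cV\cup\{0\}.
\]

\begin{lemma}[Design]\label{lem:design}
There is $c_0\in(0,1/2)$, depending only on $d$, such that the following hold whenever $|b_v-v|\le c_0$ for all $v\in\cV$.
\begin{enumerate}
\item For every vector $b$ with $|b|\le c_0$ and every symmetric $\Sigma$ with $|\Sigma-I|\le c_0$, there are weights $\lambda_v\in[0,2]$, continuous in all these data, with $\sum_v\lambda_vb_v=b$ and $\frac12\sum_v\lambda_vb_vb_v'=\Sigma$.
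\item If $t\ge0$, $G$ is symmetric, $\tr G\ge-t$ and $\gamma'b_v+\frac12b_v'Gb_v\le t$ for all $v\in\cV$, then $|G|\le Mt$.
\end{enumerate}
\end{lemma}

\subsection{Clusters of similar consumers}

Fix the scales
\[
\kappa=\frac1{26d^2(d+d_x+d_y)},\qquad \theta=n^{-\kappa},\qquad \rho=\theta^2n^{-1/d},\qquad r=\theta^2\rho .
\]
The statements in this subsection hold under Assumptions~\ref{ass:H}, \ref{ass:R} and~\ref{ass:S}, for all $n\ge M$.

\begin{definition}[Cluster]\label{def:cluster}
A \emph{cluster} is a family of distinct consumers $\tx_v$ and distinct producers $\ty_v$, indexed by $v\in\cV_0$, such that, with $z=z^*(\tx_0,\ty_0)$,
\begin{align*}
|\tx_v-\tx_0|&\le\theta^{3/2},&|\nabla_zU(\tx_v,z)-\nabla_zU(\tx_0,z)|&\le\theta r,\\
|\ty_v-\ty_0|&\le\theta^{3/2},&|\nabla_zC(\ty_v,z+rv)-\nabla_zU(\tx_0,z+rv)|&\le\theta r.
\end{align*}
Its \emph{center} is the pair $(\tx_0,\ty_0)$ and its \emph{location} is $(x_0,z)$. It is \emph{closed} if the efficient matching pairs its members with each other.
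\end{definition}

The consumers of a cluster are almost identical. Its producers are arranged so that, in a closed cluster, the qualities traded are close to the points $z+rv$. We obtain closed clusters by adding agents around a pair that is firmly matched. Let $z_{ij}=z^*(\tx_i,\ty_j)$. Let $\ell_{ij}$ be the loss of total surplus when consumer $i$ must trade with producer $j$ and all other agents are rematched efficiently.

\begin{definition}[Robust pair]
Pair $i$ is \emph{robust} if
\begin{enumerate}
\item[(a)] $\ell_{ij}\ge\theta|z_{ij}-z_i|^2$ and $\ell_{ji}\ge\theta|z_{ji}-z_i|^2$ for all $j$;
\item[(b)] $|z_{ij}-z_i|\ge\rho$ for all $j\ne i$;
\item[(c)] $\ve_i$ and $\eta_i$ are at distance at least $\theta$ from the boundaries of $E$ and $F$, $P_x(B(x_i,\theta^2))\ge\theta^{2d_x+1}$, and $P_y(B(y_i,\theta^2))\ge\theta^{2d_y+1}$.
\end{enumerate}
\end{definition}

\begin{lemma}[Most pairs are robust]\label{lem:robust}
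In a market of any size, the efficient matching is almost surely unique. In the market of size $n$, the expected number of pairs that are not robust is at most $M\theta n$.
\end{lemma}

\begin{lemma}[Insertion]\label{lem:insert}
Suppose that the efficient matching is unique and pair $i$ is robust. Add $K$ consumers and $K$ producers that form a cluster with center $(\tx_i,\ty_i)$. In the enlarged market the cluster is closed, and all other pairs are unchanged.
\end{lemma}

Thus a market with no closed cluster in some region can be enlarged in very many ways, and the original market can almost be read back from the result. Such markets must therefore be rare.

\begin{lemma}[Closed clusters are nearly everywhere]\label{lem:switch}
Fix a partition of $X\times Z$ into at most $M\theta^{-d-d_x}$ cells of diameter at most $\theta/2$. The expected number of consumers $i$ such that no closed cluster is located in the cell of $(x_i,z_i)$ is at most $M\theta n$.
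\end{lemma}

\subsection{Identification of marginal utility and its slope}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:H}, \ref{ass:R} and~\ref{ass:S}, there is a random set of consumers, determined by the types and of expected size at most $Mn^{1-\kappa}$, outside of which
\[
|\hat q_i-\nabla_zU(\tx_i,z_i)|+|\hat H_i-D^2_{zz}U(\tx_i,z_i)|\ \le\ Mh
\]
for every equilibrium and every bandwidth $h\in[n^{-\kappa},1]$. The same holds for the producers and $D^2_{zz}C(\ty_i,z_i)$, when (\ref{eq:LP}) is run with $y$ in place of $x$, the inequalities reversed, and the trace minimized.
\end{theorem}

The theorem gives the willingness of consumer $i$ to pay for a move from $z_i$ to $z_i+b$, up to an error of order $h|b|+|b|^3$. Curvature may vary with the unobserved type in any way that the assumptions allow. The demand side estimator does not use the producers' covariates, which may therefore be unobserved.

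\subsection{Marginal utility linear in unobserved taste}

Let $U=\bar U(z)+z'\ve$, the leading case of \citet{CGHP}, and suppose that there are no covariates on either side. We set $\E\ve=0$. This is no restriction, since a linear function can be moved between the two terms. Let $P_z$ be the distribution of qualities in the continuum equilibrium.

\begin{corollary}\label{cor}
Suppose, in addition to Assumptions~\ref{ass:H}, \ref{ass:R} and~\ref{ass:S}, that the support of $P_z$ is the closure of a connected open set $O$. There are estimators $\hat U$ and $\hat\ve_i$, depending only on $(z_j,p_j)_{j\le n}$, $Z$ and $L$, such that under any equilibrium selection
\[
\sup_{z\in O}|\nabla\hat U(z)-\nabla\bar U(z)|\to0\qquad\text{and}\qquad\frac1n\sum_{i=1}^n|\hat\ve_i-\ve_i|\to0
\]
in probability. In particular, the empirical distribution of the $\hat\ve_i$ converges weakly in probability to the distribution of tastes.
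\end{corollary}

One list of qualities and prices thus recovers both the utility function and the taste distribution. The symmetric statement holds for $C=\bar C(z)-z'\eta$.

\section{Identification with noisy prices}\label{sec:noise}

We now replace the producers by a fixed stock of $n$ units with qualities $z_1,\dots,z_n$. Utility is $\bar U(z)+z'\ve$. An equilibrium assigns one unit to each consumer, at prices $p_j$, so that nobody prefers another unit. The analyst observes only $(z_j,p_j+\xi_j)_{j\le n}$. The term $\xi_j$ can be a measurement error. It can also be an omitted attribute that all consumers value equally, since such an attribute is added to the price.

\begin{myassump}{F}[Fixed stock]\label{ass:F}
The following hold.
\begin{enumerate}
\item The $z_j$ are independent draws from a density $f$ on a convex body $Z\subset B(0,L)$. On $Z$, $f$ is $L$-Lipschitz and $1/L\le f\le L$.
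\item The $\ve_i$ are independent of each other and of the stock. Each is distributed as $\nabla\Phi(z)$, with $z\sim f$, for a function $\Phi$ with $D^2\Phi\ge I/L$.
\item The derivatives of $\Phi$ and $\bar U$ of orders one to three are continuous and bounded by $L$.
\item Given the stock, the $\xi_j$ are uncorrelated, with mean zero and variance at most $L$.
\end{enumerate}
\end{myassump}

Here $\nabla\Phi$ is inverse demand in the continuum, where the price is $\bar U+\Phi$ up to a constant. The conditions on $\Phi$ hold for some $L$ when qualities and tastes have smooth positive densities on smooth uniformly convex bodies \citep[Theorem~12.50]{Villani}. None of $f$, $\Phi$ and $\bar U$ is known.

\begin{theorem}\label{thm:noise}
Let $d\ge5$, and fix $L$ and $z^\circ\in\R^d$. There is an estimator, depending only on $(z_j,p_j+\xi_j)_{j\le n}$, $L$ and $z^\circ$, that converges in probability to $D^2\bar U(z^\circ)$. The convergence is uniform over equilibrium selections and over economies that satisfy Assumption~\ref{ass:F} with $B(z^\circ,1/L)\subset Z$.
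\end{theorem}

The net prices $p_j-\bar U(z_j)$ are values of a convex function. Suppose that units were made scarce in a small ellipsoid, by pushing them toward its edge. If the ellipsoid has the shape of $D^2\Phi$, the remaining units go to consumers with similar tastes, and net prices are almost affine there. The analyst cannot run this experiment, but each small region of the stock looks like its outcome with a probability that does not vanish. Weighting the regions by a likelihood ratio reproduces the experiment. The estimator averages second differences of observed prices with these weights, and then minimizes over the unknown shape.

Some condition on the dimension is needed.

\begin{proposition}\label{prop:one}
For $d=1$ and standard normal errors, there are two economies that satisfy Assumption~\ref{ass:F}, with $\bar U''\equiv-1$ and $\bar U''\equiv-2$, and equilibrium selections, such that no estimator of $\bar U''$ is consistent in both.
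\end{proposition}

\section*{Discussion}

The economies in (\ref{eq:example}) have the same continuum data, yet one large finite market tells them apart. Passing to the continuum before asking what is identified discards the second stage of Rosen's problem. The reason is that the realized population is rough at small scales, while preferences and technology are smooth.

The results have limits. They use all the transactions in a market, not a fixed sample from a much larger one. They treat the draws as independent, which excludes, for example, deliberate spacing of products in a fixed stock. In the nonseparable model they recover two derivatives of utility at the chosen quality, and no more.

Three questions remain. The exponent $\kappa$ is surely not optimal. Theorem~\ref{thm:noise} does not cover endogenous supply, where a local scarcity of goods may come from either side of the market. Finally, we have not settled the noisy problem for $d=2,3,4$. The root-$n$ rate that \citet{GMS} obtain for a related potential when $d\le3$ suggests that Proposition~\ref{prop:one} extends to $d=2$ and $d=3$.

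\appendix

\section{Notation}

We write $|\cdot|$ for the Euclidean norm of a vector or array, $a'b$ for the inner product, $e_k$ for the coordinate vectors, and $B(z,t)$ for a closed ball. A convex body is a compact convex set with nonempty interior. Inequalities between symmetric matrices are in the semidefinite order. The constant $M$ may change from line to line and, like the constants in $O(\cdot)$, depends only on $L$ and the dimensions unless a subscript shows more. We write $S_{ij}=S(\tx_i,\ty_j)$.

\section{Proofs of the results in the main text}

We use two consequences of the assumptions repeatedly. First, if $J=U(\tx,\cdot)-C(\ty,\cdot)$ has maximizer $z^*$, then for $w\in Z$,
\begin{equation}\label{eq:conc}
\begin{gathered}
|w-z^*|/L\le|\nabla J(w)|\le2L|w-z^*|,\\
|w-z^*|^2/(2L)\le J(z^*)-J(w)\le L|w-z^*|^2.
\end{gathered}
\end{equation}
Second, by Assumption~\ref{ass:S}, $\ve$ is an $M$-Lipschitz function of $(x,z,\nabla_zU(x,\ve,z))$, and $\eta$ is an $M$-Lipschitz function of $(y,z,\nabla_zC(y,\eta,z))$. Lipschitz maps enlarge volume by a bounded factor. Hence, for independent random types $\tx$ and $\ty$, each of the following has a density bounded by $M$:
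\begin{itemize}
\item $\nabla_zC(\ty,z)$, for fixed $z$;
\item $z^*(\tx,\ty)$, given $\tx$;
\item the pair $(z^*,\nabla_zU(\tx,z^*))$, where $z^*=z^*(\tx,\ty)$.
\end{itemize}

\subsubsection*{Proof of Lemma~\ref{lem:reg}}
Optimality for both members of pair $i$ gives, for all $w\in Z$,
\[
U(\tx_i,w)-U(\tx_i,z_i)\le p(w)-p_i\le C(\ty_i,w)-C(\ty_i,z_i).
\]
Hence $|p(w)-p_i-q_i'(w-z_i)|\le L|w-z_i|^2/2$. This is the first claim, and it shows that $q_i=q_j$ if $z_i=z_j$. Otherwise, let $t=\min\{|z_i-z_j|,1/L\}$ and let $e$ be a unit vector. Apply the bound for $i$ at $z_j$ and at $z_j+te$, and for $j$ at $z_j+te$. This gives $t|(q_i-q_j)'e|\le M|z_i-z_j|^2$, hence the second claim. The third follows because $\ve_i$ is a Lipschitz function of $(x_i,z_i,q_i)$.\hfill$\square$

\subsubsection*{Proof of Lemma~\ref{lem:design}}
At $b_v=v$, the linear map $\lambda\mapsto(\sum\lambda_vb_v,\frac12\sum\lambda_vb_vb_v')$ is onto the space of pairs of a vector and a symmetric matrix. It sends the constant weights $1/(2d-1)$ to $(0,I)$. Its Moore--Penrose right inverse is continuous in $(b_v)$ near this point. Correcting the constant weights with that inverse proves (1).

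For (2), assume $G\ne0$ and take the weights for $b=0$ and $\Sigma=I+c_0G/|G|$. Summing the inequalities gives $\tr G+c_0|G|\le2Kt$.\hfill$\square$

\subsubsection*{Proof of Lemma~\ref{lem:robust}}

\underline{Step 1}: Uniqueness. Fix a consumer $i$ and condition on everything except $\ve_i$. Until this step is complete, producers keep their original labels. Let $W_j$ be the maximal surplus of the market without consumer $i$ and producer $j$, and set
\[
G_j(\ve)=S((x_i,\ve),\ty_j)+W_j+\tfrac L2|\ve|^2 .
\]
This function is convex on $E$, and it has the subgradient
\[
\nabla_\ve U\big(x_i,\ve,z^*((x_i,\ve),\ty_j)\big)+L\ve.
\]
Let $G$ be the supremum of the corresponding supporting affine functions, over all $j$ and all points of $E$. Then $G$ is convex and $M$-Lipschitz on $\R^d$, it equals $\max_jG_j$ on $E$, and $\ell_{ij}=G(\ve_i)-G_j(\ve_i)$.

Almost surely $G$ is differentiable at $\ve_i$. Then all $j$ with $\ell_{ij}=0$ give the same subgradient, hence the same $z_{ij}$ by Assumption~\ref{ass:S}. Given $\tx_i$, the points $z_{ij}$ are independent and have densities, so they are almost surely distinct. Thus consumer $i$ has only one efficient partner.

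\underline{Step 2}: Condition (a). The distributional Laplacian of $G$, restricted to $B(0,L+2)$, is a positive measure $\nu$ of mass at most $M$. Let $\nu^*$ be its Hardy--Littlewood maximal function. At a point of differentiability $\ve\in E$, the function
\[
\Gamma(a)=G(\ve+a)-G(\ve)-\nabla G(\ve)'a
\]
is convex and nonnegative. By Green's formula, its mean on the sphere of radius $t\le2$ is
\[
\int_0^t\frac{\nu(B(\ve,s))}{\operatorname{area}\partial B(\ve,s)}\,ds\le Mt^2\nu^*(\ve).
\]
By convexity, $\Gamma(a)$ is at most the mean of $\Gamma$ on $B(a,|a|)$, which is at most $2^d$ times its mean on $B(0,2|a|)$. So $\Gamma(a)\le M\nu^*(\ve)|a|^2$ for $|a|\le1$.

Let $\Lambda=1/(4L^2\theta)$. By the weak type maximal inequality, with probability at least $1-M\theta$ we have $\Gamma(a)\le\Lambda|a|^2$ at $\ve=\ve_i$ for all $|a|\le1$. On this event, put
\[
b=\nabla_\ve U(\tx_i,z_{ij})-\nabla_\ve U(\tx_i,z_i).
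\]
The supporting function of $G_j$ at $\ve_i$ lies below $G$, so $\ell_{ij}\ge b'a-\Lambda|a|^2$. The choice $a=b/(2\Lambda)$ gives
\[
\ell_{ij}\ge|b|^2/(4\Lambda)\ge\theta|z_{ij}-z_i|^2.
\]
The same argument applies to each producer. So (a) fails for at most $M\theta n$ pairs in expectation.

\underline{Step 3}: Condition (b). Let $\rho_+=n^{-1/d}/\theta$. By a volume bound, at most $M\rho_+^{-d}=M\theta^dn$ pairs have no other traded quality within distance $\rho_+$. By (\ref{eq:conc}), a pair $i$ that violates (b) has $|q_i-\nabla_zC(\ty_j,z_i)|\le2L\rho$ for some $j\ne i$. Since consumers are exchangeable, it suffices to bound the probability of the event $\mathcal B$ that
\[
|z_n-z_k|\le\rho_+\quad\text{and}\quad|q_n-\nabla_zC(\ty_j,z_n)|\le2L\rho\qquad\text{for some }j,k<n.
\]

Let $\mu$ be the law of an independent consumer and producer. Call a list of pairs efficient if it is an efficient matching of its members. By uniqueness and exchangeability of the producers, the list of the $n$ matched pairs has density $n!\,1\{\text{efficient}\}$ with respect to $\mu^{\otimes n}$. A sublist of an efficient list is efficient. Therefore $\PP(\mathcal B)$ is $n$ times the probability of the following event: the matched pairs of a market of size $n-1$, followed by an independent pair with law $\mu$, form an efficient list that lies in $\mathcal B$.

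Condition on the smaller market. The vector $(z,q)$ of the new pair has density at most $M$. Fix $z$. Lemma~\ref{lem:reg} applies to every efficient list, so the admissible values of $q$ lie in one ball of radius $M\rho_+$. They also lie within $2L\rho$ of one of the points $\nabla_zC(\ty_j,z)$. Their volume is therefore at most $M\rho^dN(z)$, where $N(z)$ is the largest number of these points in a ball of radius $M\rho_+$.

For fixed $z$ the points are, up to order, independent with bounded density. Cover their range by at most $Mn$ cubes of side $\rho_+$. Each count is binomial with mean at most $Mn\rho_+^d$, and bounding the maximum by exponential moments gives
\[
\E N(z)\le M(n\rho_+^d+\log n)\le M\theta^{-d}.
\]
Integrating over $z$ yields $\PP(\mathcal B)\le Mn\rho^d\theta^{-d}=M\theta^d$.

\underline{Step 4}: Condition (c). The boundary layers of width $\theta$ in $E$ and $F$ have volume at most $M\theta$. Cover $X$ by $M\theta^{-2d_x}$ sets of diameter at most $\theta^2$. Those of probability less than $\theta^{2d_x+1}$ have total probability at most $M\theta$. The same applies to $Y$.\hfill$\square$

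\subsubsection*{Proof of Lemma~\ref{lem:insert}}

\underline{Step 1}: The shape of a cluster. For any cluster, with $z=z^*(\tx_0,\ty_0)$, and for $u,v\in\cV_0$, let
\[
\phi_u=U(\tx_u,\cdot)-U(\tx_0,\cdot),\qquad \psi_v=C(\ty_v,\cdot)-C(\ty_0,\cdot).
\]
Definition~\ref{def:cluster} and Assumption~\ref{ass:R} give
\begin{equation}\label{eq:phi}
|\nabla\phi_u(z)|\le\theta r,\qquad|\nabla\psi_v(z)|\le Mr,\qquad|D^2\phi_u|,|D^2\psi_v|\le M\theta^{3/2}\ \text{ on }Z.
\end{equation}
The gradient of $U(\tx_u,\cdot)-C(\ty_v,\cdot)$ at $z+rv$ is thus $O(\theta r)$. By (\ref{eq:conc}),
\begin{equation}\label{eq:shape}
|z^*(\tx_u,\ty_v)-z-rv|\le M\theta r\qquad\text{for all }u,v\in\cV_0.
\end{equation}

\underline{Step 2}: Surplus bounds. Now let the center be pair $i$, so that $z=z_i$. Adding a constant to one agent's payoff does not change which matchings are efficient. We may therefore assume $\phi_u(z)=\psi_v(z)=0$. Then (\ref{eq:conc}), (\ref{eq:phi}) and (\ref{eq:shape}) give
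\begin{equation}\label{eq:inside}
|S(\tx_u,\ty_v)-S_{ii}|\le Mr^2 .
\end{equation}
By (\ref{eq:phi}) and the inequality of means, for all $w\in Z$,
\[
|\phi_u(w)|+|\psi_v(w)|\le M\theta^{3/2}|w-z|^2+M\theta^{-3/2}r^2.
\]
Write $|w-z|^2\le2|w-z_{ij}|^2+2|z_{ij}-z|^2$. The first term is absorbed by the strong concavity in (\ref{eq:conc}) when we maximize over $w$. Since $\theta^{-3/2}r^2=\theta^{5/2}\rho^2$, we obtain, for every $j\ne i$ in the original market,
\begin{equation}\label{eq:outside}
\begin{aligned}
S(\tx_u,\ty_j)&\le S_{ij}+M\theta^{3/2}|z_{ij}-z|^2+M\theta^{5/2}\rho^2,\\
S(\tx_j,\ty_v)&\le S_{ji}+M\theta^{3/2}|z_{ji}-z|^2+M\theta^{5/2}\rho^2.
\end{aligned}
\end{equation}

\underline{Step 3}: Comparison of matchings. Let $T=(K+1)S_{ii}+\sum_{j\ne i}S_{jj}$. Matching the cluster internally and keeping the other pairs gives surplus at least $T-Mr^2$.

Consider any matching in which $m\ge1$ consumers of the cluster trade with outside producers. From each of them, follow a chain. She trades with producer $j_1$, consumer $j_1$ trades with producer $j_2$, and so on, until some consumer $j_t$ trades with a producer of the cluster. The $m$ chains are disjoint. In the original market, the cyclic reassignment $i\to j_1\to\dots\to j_t\to i$ loses an amount $\ell\ge\max\{\ell_{ij_1},\ell_{j_ti}\}$. By robustness, $\ell$ is at least each of
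\[
\theta|z_{ij_1}-z|^2,\qquad\theta|z_{j_ti}-z|^2,\qquad\theta\rho^2.
\]
By (\ref{eq:outside}), the surplus along the chain is at most
\[
S_{ii}+\sum_{k=1}^tS_{j_kj_k}-\ell+M\theta^{1/2}\ell+M\theta^{5/2}\rho^2\ \le\ S_{ii}+\sum_{k=1}^tS_{j_kj_k}-\tfrac12\theta\rho^2 .
\]
The outside agents on no chain are matched among themselves, and produce no more than in their original pairs. The other $K+1-m$ pairs lie in the cluster and obey (\ref{eq:inside}). Total surplus is thus at most $T-\theta\rho^2/2+Mr^2$. As $r^2=\theta^4\rho^2$, the matching is not efficient.

So the cluster is closed. The other agents keep their partners because the original efficient matching is unique.\hfill$\square$

\subsubsection*{Proof of Lemma~\ref{lem:switch}}

\underline{Step 1}: The probability of completing a cluster. Let $(\tx_0,\ty_0)$ be a robust pair with quality $z$. For $|x-x_0|\le\theta^2$, the map $\ve\mapsto\nabla_zU(x,\ve,z)$ sends $\ve_0$ to within $L\theta^2$ of $\nabla_zU(\tx_0,z)$. It is continuous and expands distances by a factor of at least $1/L$. By invariance of domain, it maps $B(\ve_0,t)\subset E$ onto a set that contains the ball of radius $t/L$ around the image of $\ve_0$. So it takes the value $\nabla_zU(\tx_0,z)$ at a point within $M\theta^2$ of $\ve_0$.

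Every $\ve$ within $\theta r/L$ of that point lies in $E$, and $(x,\ve)$ meets the consumer conditions of Definition~\ref{def:cluster}. By (c), a random consumer therefore meets them with probability at least $\theta^{2d_x+1}(\theta r)^d/M$. The same argument applies to $\eta\mapsto\nabla_zC(y,\eta,z+rv)$, whose value at $\eta_0$ is within $M(\theta^2+r)$ of $\nabla_zU(\tx_0,z+rv)$. Since $(\theta r)^d=\theta^{5d}/n$, $K$ new consumers and $K$ new producers, indexed by $\cV$, complete a cluster with probability at least
\[
\pi_0=M^{-1}n^{-2K}\theta^{K(10d+2d_x+2d_y+2)}.
\]

\underline{Step 2}: Switching. Fix a cell $Q$. In a market of size $n$, let $N_Q$ be the number of robust pairs with $(x_i,z_i)\in Q$. Let $A_Q$ be the event that no closed cluster is located in $Q$.

Draw a market of size $n+K$, keeping the scales $\theta,\rho,r$ of size $n$. Let $\alpha$ be a choice of $K$ consumers and $K$ producers, each indexed by $\cV$, and let $i$ be another consumer. Let $\mathcal E(\alpha,i)$ be the event that
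\begin{itemize}
\item the market without $\alpha$ belongs to $A_Q$;
\item in that market the pair of consumer $i$ is robust and $(x_i,z_i)\in Q$;
\item $\alpha$ completes a cluster with this pair as its center.
\end{itemize}
By independence and Step 1, $\sum_i\PP(\mathcal E(\alpha,i))\ge\pi_0\E[N_Q1_{A_Q}]$ for each $\alpha$. There are at least $n^{2K}$ choices of $\alpha$.

We claim that, almost surely, at most $((K+1)!)^2$ of these events occur together. Suppose that $\mathcal E(\alpha,i)$ and $\mathcal E(\bar\alpha,\bar\imath)$ occur, with clusters $\mathcal K$ and $\bar{\mathcal K}$. By Lemma~\ref{lem:insert}, both are closed in the large market. Also, the pairs outside $\mathcal K$ are pairs of the market without $\alpha$. If $\mathcal K$ and $\bar{\mathcal K}$ were disjoint, that market would have a closed cluster located in $Q$, contrary to $A_Q$. So they share a pair.

By (\ref{eq:shape}), all qualities traded in $\bar{\mathcal K}$ are then within $Mr$ of $z_i$, the quality of consumer $i$ in the market without $\alpha$. For a pair $j$ outside $\mathcal K$, however, (b), (\ref{eq:conc}) and Lemma~\ref{lem:reg} in that market give
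\[
\rho\le|z_{ij}-z_i|\le L|q_i-\nabla_zC(\ty_j,z_i)|\le M|z_i-z_j| .
\]
Since $r=\theta^2\rho$, no such pair belongs to $\bar{\mathcal K}$. The two clusters therefore have the same members and differ only in their indexing. This proves the claim.

\underline{Step 3}: Conclusion. Step 2 gives $\E[N_Q1_{A_Q}]\le M/(n^{2K}\pi_0)$. Summing over cells gives the bound $M\theta^{-b}$, where
\[
b=d+d_x+2d^2(10d+2d_x+2d_y+2)\le25d^2(d+d_x+d_y).
\]
Hence $\theta^{-b}\le n^{25/26}\le\theta n$. Adding the pairs that are not robust, by Lemma~\ref{lem:robust}, completes the proof.\hfill$\square$

\subsubsection*{Proof of Theorem~\ref{thm:main}}
For bounded $n$ the exceptional set may contain everyone, so let $n\ge M$. Take as exceptional set the one in Lemma~\ref{lem:switch}. It depends only on the types. Fix $i$ outside it, an equilibrium, and $h\in[\theta,1]$.

\underline{Step 1}: A feasible point. By Lemma~\ref{lem:reg}, for $j\in I_i$ and $w\in Z\cap B(z_i,h)$,
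\begin{equation}\label{eq:hess}
|D^2_{zz}U(\tx_j,w)-H_i|\le Mh .
\end{equation}
Consumer optimality gives $p_k-p_j\ge U(\tx_j,z_k)-U(\tx_j,z_j)$. Hence $H=H_i-MhI$ and $g_j=q_j$ are feasible in (\ref{eq:LP}).

\underline{Step 2}: Binding constraints. A closed cluster is located in the cell of $(x_i,z_i)$. Its transactions belong to $I_i$, because $\theta/2+\theta^{3/2}+Mr\le h$. Let $w_v$ be the quality sold by its producer $v$, and let $b_v=(w_v-w_0)/r$. By (\ref{eq:shape}), $|b_v-v|\le M\theta\le c_0$.

The buyer of $w_v$ is some consumer $u$ of the cluster, and she weakly prefers $w_v$ to $w_0$. Let $\bar q=\nabla_zU(\tx_0,w_0)$. By (\ref{eq:phi}), $|\nabla_zU(\tx_u,w_0)-\bar q|\le M\theta r$. With (\ref{eq:hess}),
\[
p(w_v)-p(w_0)\le U(\tx_u,w_v)-U(\tx_u,w_0)\le r\bar q'b_v+\tfrac12r^2b_v'H_ib_v+Mhr^2 .
\]
Let $H$ be feasible in (\ref{eq:LP}), with vector $g$ at the transaction $w_0$. Then
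\[
p(w_v)-p(w_0)\ge rg'b_v+\tfrac12r^2b_v'Hb_v.
\]
With $\gamma=(g-\bar q)/r$ and $G=H-H_i$, the two displays give $\gamma'b_v+\frac12b_v'Gb_v\le Mh$ for all $v\in\cV$. If $\tr H$ is at least the value of the point in Step 1, then $\tr G\ge-Mh$, and Lemma~\ref{lem:design}(2) gives $|G|\le Mh$. So the program is bounded, and each solution satisfies $|\hat H_i-H_i|\le Mh$.

\underline{Step 3}: The first stage. By Lemma~\ref{lem:reg}, the criterion (\ref{eq:first}) is at most $Mh$ at $g=q_i$, hence also at $\hat q_i$. Applying both bounds to $w_v$ and $w_0$ gives $|(\hat q_i-q_i)'b_v|\le Mh$. Taking $v=e_1,\dots,e_d$ gives $|\hat q_i-q_i|\le Mh$.

The assumptions are unchanged when $(U,C,p)$ is replaced by $(-C,-U,-p)$ and the two sides are exchanged. This proves the statement for producers.\hfill$\square$

\subsubsection*{Proof of Corollary~\ref{cor}}
Here $\nabla_\ve S=z^*(\ve,\eta)$ is injective in $\eta$. So the continuum assignment problem has a unique solution, and the empirical efficient matchings converge weakly to it almost surely \citep[Theorems~10.28 and~5.20]{Villani}. The map $z^*$ is continuous. Hence the empirical distribution of the $z_i$ converges to $P_z$.

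Take $h=n^{-\kappa}$ and project each $\hat q_i$ on $B(0,L)$. Let $\mathcal U$ be the set of $C^2$ functions on $Z$ that vanish at a fixed point, and whose gradient, Hessian and Lipschitz constant of the Hessian are bounded by $2L$. This set is compact in $C^2$ and contains $\bar U$ up to a constant. Let $\tilde U\in\mathcal U$ minimize $\sum_i\min\{1,|D^2\tilde U(z_i)-\hat H_i|\}$, and define
\[
\hat b=\frac1n\sum_i\big(\hat q_i-\nabla\tilde U(z_i)\big),\qquad\hat U(z)=\tilde U(z)+z'\hat b,\qquad\hat\ve_i=\hat q_i-\nabla\hat U(z_i).
\]
By Theorem~\ref{thm:main} and the triangle inequality,
\[
\frac1n\sum_i|\hat q_i-q_i|+\frac1n\sum_i\min\{1,|D^2\tilde U(z_i)-D^2\bar U(z_i)|\}\to0
\]
in probability. Every subsequence has a further subsequence along which this holds almost surely. Along it, each $C^2$ limit of $\tilde U$ has the same Hessian as $\bar U$ on the support of $P_z$. Its gradient is therefore $\nabla\bar U+b$ on the closure of $O$, for a constant $b$. Since $q_i=\nabla\bar U(z_i)+\ve_i$ and $n^{-1}\sum_i\ve_i\to0$, the corresponding limit of $\hat b$ is $-b$. Both conclusions follow.\hfill$\square$

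\subsubsection*{Proof of Theorem~\ref{thm:noise}}
Symmetric matrices within $c_0$ of $I$ span all symmetric matrices. It therefore suffices to estimate $\tau=\tr(\Sigma D^2\bar U(z^\circ))$ for one such $\Sigma$. Fix a small $\delta>0$, put $\beta=\delta^{d+1}$, and fix a large $R$, to be chosen as a function of $\delta$. Let $s=Rn^{-1/d}$. Limits are taken as $n\to\infty$ with $\delta$ and $R$ fixed, and all are uniform over economies. Write $V_j=p_j-\bar U(z_j)$.

\underline{Step 1}: The estimator. Let $\mathcal C$ be the set of points of the lattice $7\sqrt Ls\,\mathbb Z^d$ in $B(z^\circ,\beta)$. The balls $B_c=B(c,3\sqrt Ls)$, $c\in\mathcal C$, are disjoint and lie in $B(z^\circ,2\beta)$. Their number satisfies $\#\mathcal C\ge n\beta^d/(MR^d)$.

Call a stock \emph{regular at $c$} if $B_c$ contains at most $M_1R^d$ units and every ball of radius $\beta s$ in $B_c$ contains at least $(\beta R)^d/M_1$ units. Each such ball contains one of $M\beta^{-d}$ fixed cubes of side $\beta s/\sqrt d$. By Chebyshev's inequality, we can fix $M_1=M_1(L,d)$ so that the random stock is regular at $c$ with probability at least $3/4$ once $R\ge M_\delta$.

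Let $\mathcal A$ be a finite $\beta$-net in the set of symmetric matrices $A$ with $I/L\le A\le LI$. For $A\in\mathcal A$, write $|w|_A=(w'Aw)^{1/2}$. Define
\[
\varphi(t)=\begin{cases}1-t^2/2,&0\le t\le1,\\(2-t)^2/2,&1\le t\le2,\\0,&t\ge2,\end{cases}
\qquad
\begin{aligned}\chi(w)&=(1-\delta)s^2\varphi(|w-c|_A/s),\\ \Psi(w)&=w+A^{-1}\nabla\chi(w).\end{aligned}
\]
The map $\Psi$ moves points along rays from $c$, and changes $t=|w-c|_A/s$ into $t+(1-\delta)\varphi'(t)$. It is a bi-Lipschitz bijection with $0<\det D\Psi\le2$ almost everywhere. It is the identity outside the ellipsoid $\mathcal O=\{|w-c|_A\le2s\}\subset B(c,2\sqrt Ls)$. On $B(c,s/\sqrt L)$ it is $\Psi(w)=c+\delta(w-c)$.

Call $\bar z_j=\Psi(z_j)$, $j\le n$, the \emph{reference stock}, and give $c$ the weight
\[
\omega_c=1\{\bar z\text{ is regular at }c\}\prod_{j=1}^n\det D\Psi(z_j)\ \le\ 2^{M_1R^d}.
\]

Let $a=s/(4\sqrt L)$ and $D_v=B(c+av,c_0a/2)$ for $v\in\cV_0$. These balls are disjoint and lie in $B(c,s/\sqrt L)$. Each $\Psi(D_v)$ is a ball of radius at least $\delta s/M$, so it contains at least $(\delta/\beta)^d/M$ disjoint balls of radius $\beta s$. Hence, if $\omega_c>0$, each $D_v$ contains at least $(\delta R)^d/M$ units.

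For a choice of one unit $j_v$ in each $D_v$, put $b_v=(z_{j_v}-z_{j_0})/a$. Let $\lambda_v$ be the weights of Lemma~\ref{lem:design}(1) for $b=0$ and $\Sigma$. For a vector $P=(P_j)_{j\le n}$, let $T_c(P)$ be the average, over all such choices, of
\[
a^{-2}\sum_{v\in\cV}\lambda_v(P_{j_v}-P_{j_0}).
\]
Call $A$ \emph{admissible} if $\sum_c\omega_c\ge\#\mathcal C/2$. The estimator is
\[
\hat\tau=\min_{A\text{ admissible}}\ \frac{\sum_c\omega_cT_c(p+\xi)}{\sum_c\omega_c},
\]
with $\hat\tau=0$ if no $A$ is admissible.

\underline{Step 2}: Admissibility, noise and the lower bound. If the stock is regular at $c$, then $\Psi^{-1}$ moves at most $M_1R^d$ units, each by $O(s)$. So $\prod_jf(\Psi^{-1}z_j)/f(z_j)=1+o(1)$. By the change of variables formula, for any measurable $\Theta\ge0$,
\begin{equation}\label{eq:change}
\E[\omega_c\,\Theta(\bar z,\ve)]=(1+o(1))\,\E[1\{z\text{ is regular at }c\}\,\Theta(z,\ve)].
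\end{equation}
In particular, $\E\omega_c\ge3/4-o(1)$. Each $\omega_c$ depends only on the units in $B_c$, so redrawing one unit changes at most two weights. By the Efron--Stein inequality, $\sum_c\omega_c$ has variance at most $M_Rn$. Thus every $A$ is admissible with probability tending to one.

The linear forms $T_c$ involve disjoint sets of units, and the absolute values of the coefficients of each sum to at most $Ms^{-2}$. Given the stock, for admissible $A$, the weighted average of the $T_c(\xi)$ has mean zero and variance at most
\[
M_Rs^{-4}/\#\mathcal C\le M_{\delta,R}\,n^{4/d-1}.
\]
This tends to zero because $d\ge5$.

By Taylor's formula, $T_c$ applied to $(\bar U(z_j))_j$ equals $\tau+O(\beta)$. If $\ve$ is the taste of the buyer of $j_0$, then $V_{j_v}-V_{j_0}\ge a\ve'b_v$. Since $\sum_v\lambda_vb_v=0$, we get $T_c(V)\ge0$. Hence $\hat\tau\ge\tau-M\beta-o_P(1)$.

For the upper bound, fix from now on $A\in\mathcal A$ with $|A-D^2\Phi(z^\circ)|\le\beta$. In Steps 3 to 5, fix also $c$ with $\omega_c>0$.

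\underline{Step 3}: The reference market. Assign the consumers efficiently to the reference stock, and number them so that $\ve_j$ receives $\bar z_j$. By duality there is a convex function $W$ on $\R^d$ with $\ve_j\in\partial W(\bar z_j)$ for all $j$. Define
\begin{gather*}
Q(w)=\nabla\Phi(c)'(w-c)+\tfrac12|w-c|_A^2,\qquad
\Delta_c(\bar z,\ve)=\sum_{\bar z_j\in B_c}|\ve_j-\nabla\Phi(\bar z_j)|,\\
e=s^{-1}\sup\{|g-\nabla Q(w)|:\ w\in\mathcal O,\ g\in\partial W(w)\}.
\end{gather*}
We claim that
\begin{equation}\label{eq:e}
e\le M\beta+M_\delta\,\Delta_c/(R^ds).
\end{equation}
Take $w\in\mathcal O$ and $g\in\partial W(w)$ with $g\ne\nabla Q(w)$, and let $\nu$ be the unit vector in the direction of $g-\nabla Q(w)$. The ball $B(w+2\beta s\nu,\beta s)$ lies in $B_c$. By regularity, it contains a unit $\bar z_k$ with $|\ve_k-\nabla\Phi(\bar z_k)|\le M_\delta\Delta_c/R^d$. Monotonicity of $\partial W$ gives $(\ve_k-g)'(\bar z_k-w)\ge0$, and therefore
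\[
\beta s\,|g-\nabla Q(w)|\le(g-\nabla Q(w))'(\bar z_k-w)\le3\beta s\,|\ve_k-\nabla Q(w)|.
\]
On $B_c$ we have $|\nabla\Phi-\nabla Q|\le M\beta s$. Also $|\nabla Q(\bar z_k)-\nabla Q(w)|\le3L\beta s$. This proves (\ref{eq:e}).

\underline{Step 4}: The reference assignment is almost efficient for the actual stock. Let $\tilde W=W+\chi$ and
\[
\gamma_j=\sup_w\{\ve_j'(w-z_j)-\tilde W(w)+\tilde W(z_j)\}\ge0 .
\]
If $z_j\notin\mathcal O$, then $z_j=\bar z_j$ and $\chi(z_j)=0$. Since $\chi\ge0$, we have $\gamma_j=0$.

If $z_j\in\mathcal O$, then $\bar z_j\in\mathcal O$. The convex function $W(w)-\ve_j'w$ is nondecreasing along rays from $\bar z_j$, and $\chi$ vanishes on the boundary of $\mathcal O$ and outside it. The supremum may therefore be restricted to $\mathcal O$. There, write $\tilde W=(Q+\chi)+(W-Q)$. The first term is convex, because $t^2/2+(1-\delta)\varphi(t)$ is convex and increasing. Its gradient at $z_j$ is $\nabla Q(\Psi(z_j))=\nabla Q(\bar z_j)$, which is within $es$ of $\ve_j$. The second term is $es$-Lipschitz on $\mathcal O$. Hence $\gamma_j\le Mes^2$.

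At most $M_1R^d$ units lie in $\mathcal O$. So for every permutation $\pi$,
\begin{equation}\label{eq:gap}
\sum_j\ve_j'(z_{\pi(j)}-z_j)\le\sum_j\gamma_j\le MR^des^2 .
\end{equation}

\underline{Step 5}: Net prices are almost affine. In any equilibrium of the actual market, let
\[
t_j=\max_k\{\ve_j'z_k-V_k\}-(\ve_j'z_j-V_j)\ge0.
\]
The sum of the $t_j$ is the left side of (\ref{eq:gap}) at the equilibrium assignment. By definition,
\[
V_{j_v}-V_{j_0}\le a\ve_{j_v}'b_v+t_{j_v}.
\]
For a unit $j$ in some $D_v$ we have $\bar z_j-c=\delta(z_j-c)$, so $|\ve_j-\nabla Q(c)|\le M(e+\delta)s$. Since $\sum_v\lambda_vb_v=0$,
\[
a^{-2}\sum_{v\in\cV}\lambda_v(V_{j_v}-V_{j_0})\le M(e+\delta)+Ms^{-2}\sum_{v\in\cV}t_{j_v}.
\]
Average over the choices of units. Each $D_v$ holds at least $(\delta R)^d/M$ of them, so (\ref{eq:gap}) gives $T_c(V)\le M\delta+M\delta^{-d}e$. By (\ref{eq:e}) and $\beta=\delta^{d+1}$,
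\begin{equation}\label{eq:T}
T_c(V)\le\Theta_c(\bar z,\ve):=M\delta+M_\delta\,\Delta_c(\bar z,\ve)/(R^ds).
\end{equation}
The right side does not depend on the equilibrium.

\underline{Step 6}: Averaging. By (\ref{eq:change}), it remains to bound $\sum_c\E\Delta_c(z,\ve)$, which concerns the efficient assignment to the original independent stock. Write $\ve_j=\nabla\Phi(\tilde z_j)$, numbered according to that assignment. Up to order, the $\tilde z_j$ are a second independent sample from $f$. The assignment minimizes
\[
\sum_j\big\{\Phi(z_j)-\Phi(\tilde z_j)-\nabla\Phi(\tilde z_j)'(z_j-\tilde z_j)\big\},
\]
and each term lies between $|z_j-\tilde z_j|^2/(2L)$ and $L|z_j-\tilde z_j|^2/2$. So $n^{-1}\sum_j|z_j-\tilde z_j|^2$ is at most $L^2$ times the squared quadratic Wasserstein distance between the two samples.

For $d\ge5$ and a law supported in $B(0,L)$, the expected squared distance between the law and its empirical measure is at most $Mn^{-2/d}$ \citep[Theorem~1]{FG}. The balls $B_c$ are disjoint, so
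\[
\sum_c\E\Delta_c(z,\ve)\le Mn^{1-1/d}=Mns/R.
\]
With (\ref{eq:change}) and the lower bound on $\#\mathcal C$, for large $n$,
\[
\E\Big[\frac1{\#\mathcal C}\sum_c\omega_c\Theta_c(\bar z,\ve)\Big]\le M\delta+M_\delta/R .
\]
Choose $R\ge M_\delta/\delta$. By Markov's inequality, (\ref{eq:T}) and Step 2, there is $n(\delta)$ such that
\[
\PP\big(|\hat\tau-\tau|>M\sqrt\delta\big)\le M\sqrt\delta\qquad\text{for all }n\ge n(\delta),
\]
uniformly over economies and selections. Letting $\delta$ tend to zero slowly enough with $n$ gives the estimator.\hfill$\square$

\subsubsection*{Proof of Proposition~\ref{prop:one}}
Let the stock be uniform on $[0,1]$. For $t\in\{1,2\}$, let $\bar U(z)=-tz^2/2$ and $\ve_i=t\tilde z_i$, with $\tilde z_i$ uniform on $[0,1]$. Order both samples, put $z_{(0)}=0$, and define
\[
\pi_j=\sum_{k\le j}\int_{z_{(k-1)}}^{z_{(k)}}(\tilde z_{(k)}-w)\,dw .
\]
At the prices $p_{(j)}=t\pi_j$, net prices have slope $\ve_{(k)}$ between $z_{(k-1)}$ and $z_{(k)}$. So these prices support the assortative assignment in economy $t$.

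We have $|\pi_j|\le D+\tilde D+1/n$, where $D$ and $\tilde D$ are the Kolmogorov--Smirnov statistics of the two samples. By the Dvoretzky--Kiefer--Wolfowitz inequality, $\E\sum_j\pi_j^2\le M$. The Kullback--Leibler divergence between the two laws of the data is at most $\frac12\E\sum_j\pi_j^2$, which is bounded in $n$. Their total variation distance therefore stays bounded away from one, and no test separates them consistently.\hfill$\square$

\end{document}
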